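# Kinetic Gradient Flows: The Sharp Range of the Steepest-Descent Principle

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kinetic optimal transport was introduced to describe dissipative kinetic equations as curves of steepest descent of a free energy. We determine exactly when this description is valid for the kinetic Fokker–Planck equation with diffusion $\Delta_v f^m$, $m>1/2$, in dimension $n$. It holds if and only if $m\ge 1-\frac1{3n}$. It was previously known for $1\le m\le 3/2$.

At and above the threshold, the free energy obeys the chain rule along every Vlasov curve of finite dissipation, and steepest descent from an absolutely continuous datum is unique. For every $m\ge1$, the second-order JKO scheme converges to it. Below the threshold, the free energy can drop instantaneously while the force and the Fisher information stay bounded.

The main tool is a renormalisation theorem for Vlasov's equation which asks for no regularity of the force. At the threshold, we also prove a kinetic Sobolev inequality with sharp constant and an explicit optimiser.

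## 1 Introduction

**Scientific background.** Diffusion equations follow the steepest descent of an entropy in the Wasserstein geometry [15, 18]. For $\partial_t f=\Delta f^m$ on $\mathbb R^n$, the rigorous theory rests on a chain rule for the entropy. This rule comes from displacement convexity, which holds for $m\ge1-1/n$ [2, 17].

Kinetic equations do not fit this picture directly, because they dissipate only in the velocity variable. G. Brigati, J. Maas, and F. Quattrocchi [6] built a geometry adapted to them. Its curves solve Vlasov's equation, and their speed is the norm of the force. They set the goal of characterising dissipative kinetic equations as steepest descents among these curves. The model problem is
$$\partial_tf+v\cdot\nabla_xf=\Delta_vf^m+\nabla_v\cdot(vf),\qquad (x,v)\in\Gamma:=\mathbb R^n\times\mathbb R^n. \tag{1.1}$$
G. Brigati, G. Carlier, J. Dolbeault, and F. Quattrocchi [5] reached this goal for $1\le m\le3/2$, the range in which the Fisher information is convex.

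We settle the question for every $m>1/2$. No upper restriction on $m$ is needed. There is a lower threshold, and it differs from McCann's.

**Structure of the paper.**

- **Section 1.** We state the results in §1.1 and discuss the literature in §1.2.
- **Section 2.** We prove a nonlinear Poincaré inequality for Vlasov's equation.
- **Section 3.** We deduce the renormalisation theorem.
- **Section 4.** We obtain the chain rule, the steepest-descent principle, and uniqueness.
- **Section 5.** We construct the counterexample and prove the sharp inequality.

### 1.1 Definitions and main results

Throughout,
$$\mathsf Y:=\partial_t+v\cdot\nabla_x,\qquad m_*:=1-\frac1{3n},\qquad \alpha:=m_*-\frac12 .$$
We write $\vee$ and $\wedge$ for maximum and minimum.

**Vlasov curves.** A *Vlasov curve* is a narrowly continuous curve $(\mu_t)_{t\in[0,T]}\subset\mathcal P_2(\Gamma)$ such that
$$\mathsf Y\mu+\nabla_v\cdot(F\mu)=0,\qquad \int_0^T\big(\|v\|^2_{L^2(\mu_t)}+\|F_t\|_{L^2(\mu_t)}^2\big)\,dt<\infty$$
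for some field $F$. We call any such field *admissible*. Let $\tilde{\mathsf d}_h$ be the minimal-acceleration discrepancy of [6] with time horizon $h$. We use the following facts from [6, Theorem 1.4, §4.4, §5]. The second moments of $\mu_t$ are bounded. The speed
$$|\mu_t'|:=\lim_{h\downarrow0}h^{-1}\,\tilde{\mathsf d}_h(\mu_t,\mu_{t+h})$$
exists for a.e. $t$. It is at most $\|F_t\|_{L^2(\mu_t)}$ for every admissible field, with equality for one of them.

**Free energy and dissipation.** Fix $m>1/2$. Let $U(s)=s^m/(m-1)$, or $U(s)=s\log s$ if $m=1$. If $f$ is the density of the absolutely continuous part of $\mu$, set $\mathcal U(\mu):=\int U(f)$. When $m\ge1$ and $\mu$ has a singular part, set $\mathcal U(\mu):=+\infty$ instead. The free energy is
$$\mathcal F(\mu):=\mathcal U(\mu)+\frac12\int|v|^2\,d\mu .$$
If $\mu=f\,dx\,dv$ and $\nabla_vf^{m-1/2}\in L^2(\Gamma)$, define
$$G:=\frac{2m}{2m-1}\,\frac{\nabla_vf^{m-1/2}}{\sqrt f}+v,\qquad \mathcal I(\mu):=\int|G|^2\,d\mu .$$
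Otherwise, $\mathcal I(\mu):=+\infty$. Since $Gf=\nabla_vf^m+vf$, Equation (1.1) is Vlasov's equation with $F=-G$. A curve has *finite dissipation* if $\int_0^T\mathcal I(\mu_t)\,dt<\infty$. Steepest descent is measured by
$$\mathcal J(\mu):=\mathcal F(\mu_T)-\mathcal F(\mu_0)+\frac12\int_0^T\big(|\mu_t'|^2+\mathcal I(\mu_t)\big)\,dt .$$

**Theorem 1.1 (Sharp range of the steepest-descent principle).**

1. *Let $m\ge m_*$. Let $(\mu_t)_t$ be a Vlasov curve of finite dissipation with $\mathcal F(\mu_0)<\infty$. For every admissible field and all $0\le s\le t\le T$,*
$$\mathcal F(\mu_t)-\mathcal F(\mu_s)=\int_s^t\!\!\int G_r\cdot F_r\,d\mu_r\,dr. \tag{1.2}$$
*Moreover, $\mathcal J(\mu)\ge0$, with equality if and only if the curve solves (1.1).*

2. *Let $1/2<m<m_*$, and let $\hat f$ be any compactly supported probability density. There is a Vlasov curve on $[0,1]$ with $\mu_1=\hat f\,dx\,dv$, with bounded force, and with $\sup_{t<1}\mathcal I(\mu_t)<\infty$, such that*
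$$\mathcal F(\mu_1)=\lim_{t\uparrow1}\mathcal F(\mu_t)-\frac1{1-m}\int\hat f^{\,m}.$$
*On every sufficiently short interval $[1-\tau,1]$, this curve has $\mathcal J<0$ and does not solve (1.1).*

**Renormalisation.** The first statement comes from a local theorem which does not involve $m$. Consider a pair $f\ge0$, $J$ solving
$$\mathsf Yf+\nabla_v\cdot J=0 \tag{1.3}$$
in distributions, and set
$$e_\delta:=\frac{|J|^2}{1+f}+\big|\nabla_v(f\vee\delta)^\alpha\big|^2,\qquad\delta>0 .$$
If $e_\delta$ is locally integrable for all $\delta$, then $\nabla_vf$ is defined a.e. on $\{f>0\}$ through the truncations $f^{[\delta,L]}:=(f\vee\delta)\wedge L$.

**Theorem 1.2 (Renormalisation).** *Let $(f_i,J_i)$, $i=1,\dots,N$, be locally integrable solutions of (1.3) in an open set $O\subset\mathbb R^{1+2n}$. Assume that, for each pair, $f_i\ge0$ and $e_\delta\in L^1_{\rm loc}(O)$ for all $\delta>0$. Let $\beta\in C^2([0,\infty)^N)$ have bounded first and second derivatives. Suppose that, for some $K\ge1$, we have $\partial_{ij}\beta(s)=0$ unless $s_i,s_j\in[1/K,K]$. Then, with $\mathbf f=(f_1,\dots,f_N)$,*
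$$\mathsf Y\beta(\mathbf f)+\nabla_v\cdot\sum_i\partial_i\beta(\mathbf f)J_i=\sum_{i,j}\partial_{ij}\beta(\mathbf f)\,\nabla_vf_i\cdot J_j\qquad\text{in }\mathcal D'(O).$$

The exponent $\alpha$ cannot be lowered; see Remark 5.1.

**Corollary 1.3 (Uniqueness and minimising movements).** *Let $m\ge m_*$. If two Vlasov curves of finite dissipation solve (1.1) and start from densities $f_{1,0}$ and $f_{2,0}$, then*
$$\|\mu_{1,t}-\mu_{2,t}\|_{\rm TV}\le\|f_{1,0}-f_{2,0}\|_{L^1}\qquad\text{for all }t.$$
*If $m\ge1$ and $\mathcal F(\mu_0)<\infty$, exactly one Vlasov curve starting from $\mu_0$ has $\mathcal J=0$. The piecewise constant interpolations of the scheme*
$$\mu^h_0=\mu_0,\qquad\mu^h_{k+1}\in\operatorname*{arg\,min}_\nu\Big(\mathcal F(\nu)+\frac1{2h}\tilde{\mathsf d}_h^2(\mu^h_k,\nu)\Big)$$
*converge to it in $L^1((0,T)\times\Gamma)$ as $h\downarrow0$.*

**The critical inequality.** McCann's exponent is the one attached to Sobolev's inequality. The exponent $m_*$ has a kinetic counterpart of that inequality. Let $f_\star$ be the probability density proportional to $(1+|x|^2+|v|^2)^{-3n}$.

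**Theorem 1.4 (Sharp kinetic Sobolev inequality).** *Let $f$ be a probability density with finite second moments. Suppose that $v\cdot\nabla_xf+\nabla_v\cdot(Ff)=0$ with $F\in L^2(f)$ and $\nabla_vf^\alpha\in L^2(\Gamma)$. Then*
$$\|F\|_{L^2(f)}\,\|\nabla_vf^\alpha\|_{L^2}^3\ \ge\ \|x\|_{L^2(f_\star)}\,\|\nabla_vf_\star^\alpha\|_{L^2}^3 .$$
*Equality holds for $f=f_\star$ and $F=-x$.*

### 1.2 Motivation, related contributions, and perspectives

**The origin of $3n$.** The following heuristic guides the proofs. A force of order one can hold together a packet of width $\kappa$ in velocity and $\kappa^2$ in position. The packet has volume $\kappa^{3n}$. If its mass is one, its Fisher information is of order $\kappa^{6n(1-m)-2}$. For $m<m_*$, mass can therefore be hidden in very dense packets at no cost.

**Kinetic gradient flows.** For $m=1$, the variational structure goes back to Duong, Peletier, and Zimmer [12]. The closest result is [5], which proves (1.2) for $1\le m\le3/2$ and almost all times. It also proves subsequential convergence of the scheme for $m\ge1$, which we use. The proof of the chain rule in [5] combines Galilean convolution [6, 21] with Jensen's inequality, so it needs a convex Fisher information.

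Existence for nonlinear equations of the type (1.1) is studied in [3, 14]. Hao, Wu, and Zhang [14] prove $L^1$ contraction for solutions that are renormalised by definition. In Corollary 1.3, renormalisation is a conclusion. Without friction, explicit fundamental solutions exist for $|m-1|<1/n$ [4]. Thus the steepest-descent principle already fails for exponents at which both these solutions and the spatially homogeneous theory are available.

**Sources of the method.** Renormalisation through commutator estimates is due to DiPerna and Lions [11]. Fehrman and Gess [13] proved that weak solutions of controlled porous medium equations are renormalised, in a setting where the diffusion acts on all variables. The use of velocity averages in Lemma 2.1 follows [1]. High densities are controlled by Serre's compensated integrability [19, 20]. The uniqueness argument adapts that of Chen and Perthame [7].

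Theorem 1.4 combines the transport method of [8, 19] with the inequality of Del Pino and Dolbeault [10]. Optimal transport of the spatial marginal is also central to the space-time HWI inequalities of Li and Lu [16].

**Perspectives.** We do not address existence for $m_*\le m<1$. We also do not treat collision operators, such as Landau's, whose mobility depends on unbounded macroscopic fields.

## 2 Local estimates for Vlasov's equation

In §2.1 we reduce all oscillations of $f$ to oscillations in velocity. In §2.2 we control the high values of $f$. In §2.3 we combine these estimates and treat the vacuum.

Let $Q_R:=D_R\times B_R$, where $D_R\subset\mathbb R^{1+n}_{t,x}$ and $B_R\subset\mathbb R^n_v$ are centred Euclidean balls. A *fibre* is a set $\{(t,x)\}\times B_1$. For $g\in L^1(Q_1)$, let $\bar g(t,x)$ be its mean on the fibre, and put
$$\operatorname{osc}g:=\int_{Q_1}|g-\bar g| .$$
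Fix $\eta=\eta_0^6$ with $0\le\eta_0\in C_c^\infty(Q_1)$ even in $v$, $\eta_0(0)>0$, and $\int\eta=1$. Let $p:=1/\alpha\in(2,6]$.

In this section, $f\ge0$ and $J$ are integrable and solve (1.3) in $Q_2$. We write
$$\mathsf e_\delta:=\int_{Q_2}e_\delta,\qquad \omega:=\operatorname{osc}f+\|J\|_{L^1(Q_1)} .$$
Note that $\mathsf e_\delta$ is nonincreasing in $\delta$. Constants depend only on $n$, $\eta$, and their subscripts.

### 2.1 Velocity averages

**Lemma 2.1.**

1. *Every $\zeta\in C_c^\infty(Q_1)$ with $\int\zeta=0$ can be written as $\mathsf Y\psi+\nabla_v\cdot\Psi$, with $\psi$ and $\Psi$ smooth and compactly supported in $Q_1$. Consequently,*
$$\int\zeta f=\int f\,\nabla_v\cdot\Psi-\int J\cdot\nabla_v\psi,\qquad\Big|\int\zeta f\Big|\le C_\zeta\,\omega. \tag{2.1}$$
2. *For every $\ell>0$, we have $\big|\{|f-\int\eta f|\ge\ell\}\cap Q_1\big|\le C\omega/\ell$.*

*Proof.* Choose $\psi_0,\dots,\psi_n\in C_c^\infty(B_1)$ such that the vectors $\int\psi_j(v)(1,v)\,dv$ form the canonical basis of $\mathbb R^{1+n}$.

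**Proof of 1.** The function $\int\zeta\,dv$ has zero mean, so it equals $\nabla_{t,x}\cdot H$ for some $H\in C_c^\infty(D_1;\mathbb R^{1+n})$. Set $\psi:=\sum_jH_j\psi_j$. Then $\zeta-\mathsf Y\psi$ has zero integral on every fibre, so it is of the form $\nabla_v\cdot\Psi$. Testing (1.3) with $\psi$ gives the identity in (2.1). For the bound, replace $f$ by $f-\bar f$ in the integral containing $\Psi$.

**Proof of 2.** Testing (1.3) in $v$ with $\psi_j$ gives
$$\partial_j\bar f=-\nabla_{t,x}\cdot\int\psi_j\,(1,v)(f-\bar f)\,dv+\int J\cdot\nabla\psi_j\,dv .$$
Thus $\nabla\bar f=\operatorname{Div}A+b$ in $D_1$, with $\|A\|_{L^1}+\|b\|_{L^1}\le C\omega$.

Let $\theta:=\int\eta\,dv$, and let $\mathcal R$ be the regularised Poincaré operator associated with $\theta$. By [9], it has three properties: it is pseudodifferential of order $-1$; it satisfies $\mathcal R\nabla u=u-\int\theta u$; and $\mathcal Rg|_{D_1}$ depends only on $g|_{D_1}$. Operators of order zero are locally of weak type $(1,1)$ [22, Chapter VI].

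After dilation and mollification, we may assume that $\bar f,A,b$ are smooth on $\overline{D_1}$. Then
$$\bar f-\int\theta\bar f=\mathcal R\operatorname{Div}(A\mathbf 1_{D_1})+\mathcal R(b\mathbf 1_{D_1})\quad\text{in }D_1,$$
and the weak $L^1(D_1)$ quasi-norm of this function is at most $C\omega$. We conclude using $\|f-\bar f\|_{L^1(Q_1)}\le\omega$ and $|\int\theta\bar f-\int\eta f|\le C\omega$. ∎

### 2.2 Compensated integrability

For $(t,x)\in D_1$, let $\rho:=\int_{B_1}f\,dv$, and let $\Sigma$ be the covariance matrix of $f\mathbf 1_{B_1}/\rho$. Set
$$S:=\rho^{1+1/n}(\det\Sigma)^{1/n},\qquad I:=\int_{B_1}|\nabla_v(f\vee1)^\alpha|^2\,dv ,$$
with $S:=0$ where $\rho=0$.

**Lemma 2.2.** *We have*
$$\int_{D_1}S\le C\big(\|f\|_{L^1(Q_2)}+\|J\|_{L^1(Q_2)}\big)^{1+1/n}. \tag{2.2}$$
*Moreover, wherever $\rho\ge1$,*
$$\rho^{1+1/n}\le C\,S\,(1+\rho^{-2\alpha}I)^{3/2}. \tag{2.3}$$

*Proof.* Serre's inequality [19, 20] concerns integrable, compactly supported fields $A$ of positive semidefinite symmetric matrices of size $1+n$ on $\mathbb R^{1+n}$. It states that
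$$\int(\det A)^{1/n}\le C\,\|\operatorname{Div}A\|_{L^1}^{1+1/n}.$$
Take $\chi\in C_c^\infty(Q_2)$ with $\chi\ge\mathbf 1_{Q_1}$, and let $A:=\int\chi\,(1,v)\otimes(1,v)f\,dv$. By (1.3), $\|\operatorname{Div}A\|_{L^1}\le C(\|f\|_{L^1}+\|J\|_{L^1})$. On $D_1$ we have $\det A\ge\rho^{1+n}\det\Sigma$. This proves (2.2).

For (2.3), fix a fibre and let $u:=((f\vee1)/\rho)^\alpha$. Then $\|u\|_{L^p}\le C$ and $\|\nabla u\|_{L^2}^2=\rho^{-2\alpha}I$. By Chebyshev's inequality, half of the mass of $f\mathbf 1_{B_1}/\rho$ lies in an ellipsoid $\mathcal E$ of volume $C\sqrt{\det\Sigma}$. Define $q$ by $\frac1q=\frac1p-\frac1{12n}$. The Hölder and Gagliardo–Nirenberg inequalities give
$$2^{-1/p}\le\|u\|_{L^p(\mathcal E\cap B_1)}\le|\mathcal E|^{\frac1{12n}}\|u\|_{L^q}\le C|\mathcal E|^{\frac1{12n}}\|u\|_{H^1}^{1/8}\|u\|_{L^p}^{7/8}.$$
Raising to the power $24$ yields $1\le C(\det\Sigma)^{1/n}(1+\rho^{-2\alpha}I)^{3/2}$. ∎

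### 2.3 A nonlinear Poincaré inequality

**Proposition 2.3.** *Let $K\ge1$ and $\int_{Q_2}f\le K$.*

1. *If $\mathsf e_1\le1$ and $L\ge1$, then*
$$\operatorname{osc}(f\vee L)\le C_KL\,\|\nabla_v(f\vee L)^\alpha\|_{L^2(Q_1)}+C_K\mathsf e_1^{3/5}.$$
2. *If $\delta\in(0,1]$ and $\mathsf e_\delta\le1$, then $\omega\le C_K\sqrt{\mathsf e_\delta}+C\delta$.*
3. *There is $\delta_K\in(0,1]$ with the following property. If $\int\eta f\ge1/K$ and $\mathsf e_{\delta_K}\le1$, then $\omega\le C_K\sqrt{\mathsf e_{\delta_K}}$, and*
$$\operatorname{osc}(f\wedge\delta)\le C_K\,\delta\,\omega+C\,\mathsf e_\delta/\delta\qquad\text{for all }\delta\le\delta_K. \tag{2.4}$$

*Proof.* By Cauchy–Schwarz, $\|J\|_{L^1(Q_2)}\le C_K\sqrt{\mathsf e_1}$. Hence $\int_{D_1}S\le C_K$ in all three cases.

**Proof of 1.** We distinguish two kinds of fibres.

Suppose first that $\rho\le1$ or $I\le\rho^{2\alpha}$. Put $u:=(f\vee L)^\alpha$. Since $\frac1p\ge\frac12-\frac1n$, the Sobolev–Poincaré inequality gives
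$$\int_{B_1}|u^p-\overline{u^p}|\le C\|u\|_{L^p}^{p-1}\|u-\bar u\|_{L^p}\le C(\rho+L)^{1-\alpha}\|\nabla_vu\|_{L^2(B_1)}.$$
We have $2-2\alpha=1+\frac2{3n}\le1+\frac1n$, so (2.3) gives $(\rho+L)^{2-2\alpha}\le C(L^2+S)$. By Cauchy–Schwarz in $(t,x)$, these fibres contribute the first term.

On the remaining fibres, we use the identity $1+\frac1n+3\alpha=\frac52$. It turns (2.3) into $\rho\le CS^{2/5}I^{3/5}$. The oscillation of $f\vee L$ on a fibre is at most $2\rho$. By Hölder's inequality, these fibres contribute the second term.

**Proof of 2.** We have the decomposition
$$f=f\wedge\delta+f^{[\delta,L]}+f\vee L-\delta-L. \tag{2.5}$$
Take $L=1$ and note that $|\nabla_vf^{[\delta,1]}|\le p\sqrt{e_\delta}$. Poincaré's inequality on fibres and Statement 1 give
$$\omega\le\operatorname{osc}(f\wedge\delta)+C_K\sqrt{\mathsf e_\delta}. \tag{2.6}$$
The first term on the right is at most $C\delta$.

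**Proof of 3.** Let $\delta\le1/(4K)$. Call a fibre *low* if $f\le2\delta$ on at least half of it. On that half, $|f-\int\eta f|\ge1/(2K)$. By Lemma 2.1(2), the set of low fibres has measure at most $CK\omega$. These fibres contribute at most $CK\delta\omega$ to $\operatorname{osc}(f\wedge\delta)$.

On any other fibre, the function $(2\delta-f^{[\delta,1]})_+$ vanishes on half of the ball and equals $\delta$ on $\{f\le\delta\}$. Poincaré's inequality gives
$$\delta^2\,|\{v\in B_1:f\le\delta\}|\le C\int_{B_1}e_\delta\,dv.$$
The oscillation of $f\wedge\delta$ on this fibre is at most $2\delta\,|\{v\in B_1:f\le\delta\}|$. This proves (2.4).

Finally, choose $\delta_K\le1/(4K)$ so small that the coefficient of $\omega$ in (2.4) is at most $1/2$. Insert (2.4) into (2.6) with $\delta=\delta_K$, and absorb this term. ∎

## 3 Renormalisation

We regularise (1.3) in §3.1. The resulting commutator is dominated in §3.2 and shown to vanish in §3.3. Until the end of the proof, we work with a single pair $(f,J)$ from Theorem 1.2.

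### 3.1 Galilean regularisation

For $z=(t,x,v)$ and $a=(s,y,w)$, set
$$z\diamond a:=(t+s,\,x+sv+y,\,v+w),\qquad\Lambda_\varepsilon a:=(\varepsilon^2s,\varepsilon^3y,\varepsilon w).$$
The rescaled pair
$$f^{z,\varepsilon}(a):=f(z\diamond\Lambda_\varepsilon a),\qquad J^{z,\varepsilon}(a):=\varepsilon J(z\diamond\Lambda_\varepsilon a)$$
solves (1.3). Its density $e_\delta$ is $\varepsilon^2e_\delta(z\diamond\Lambda_\varepsilon a)$.

For any function $g$, define $g_\varepsilon(z):=\int g(z\diamond\Lambda_\varepsilon a)\,\eta(a)\,da$. This convolution is taken on the opposite side from the one in [5, 6]. It is local in the kinetic geometry, but it does not commute with the equation. Direct differentiation gives
$$\mathsf Yf_\varepsilon+\nabla_v\cdot J_\varepsilon=\nabla_x\cdot R_\varepsilon,\qquad R_\varepsilon:=\varepsilon\int\big(sJ^{z,\varepsilon}-wf^{z,\varepsilon}\big)\eta\,da, \tag{3.1}$$
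and
$$\nabla_vf_\varepsilon=-\frac1\varepsilon\int f^{z,\varepsilon}(\nabla_w+s\nabla_y)\eta\,da,\qquad\varepsilon^2\nabla_xf_\varepsilon=-\frac1\varepsilon\int f^{z,\varepsilon}\nabla_y\eta\,da. \tag{3.2}$$
Put
$$V_\varepsilon:=(\nabla_vf_\varepsilon,\ \varepsilon^2\nabla_xf_\varepsilon),\qquad W_\varepsilon:=(J_\varepsilon,\ -\varepsilon^{-2}R_\varepsilon).$$
Every kernel multiplying $f^{z,\varepsilon}$ in (3.1)–(3.2) has zero mean. By Lemma 2.1(1),
$$\varepsilon\big(|V_\varepsilon|+|W_\varepsilon|\big)(z)\le C\,\omega^{z,\varepsilon}, \tag{3.3}$$
where $\omega^{z,\varepsilon}$ is the quantity $\omega$ for the rescaled pair.

### 3.2 Domination

**Lemma 3.1.** *Let $\mathcal K\subset O$ be compact and $K\ge1$. There are functions $E_\varepsilon\ge0$, convergent in $L^1$ as $\varepsilon\downarrow0$, such that, for all small $\varepsilon$,*
$$|V_\varepsilon|^2+|W_\varepsilon|^2\le C_KE_\varepsilon\qquad\text{on }\mathcal K\cap\{1/K\le f_\varepsilon\le K\}.$$

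*Proof.* Fix $\lambda\ge2$ such that $\eta\circ\Lambda_{1/\lambda}$ is bounded below by a positive constant on $Q_2$. Then
$$\int_{Q_2}f^{z,r}\le Cf_{\lambda r}(z). \tag{3.4}$$
Choose $O'\Subset O$ and $r_0>0$ with $z\diamond\Lambda_{r_0}Q_2\subset O'$ for all $z\in\mathcal K$. For a small $\delta>0$ to be fixed below, set
$$E_\varepsilon(z):=\sum_{j\ge0}2^{-j}\int_{Q_2}(e_\delta\mathbf 1_{O'})(z\diamond\Lambda_{\lambda^j\varepsilon}a)\,da .$$
Right translations preserve Lebesgue measure and are continuous in $L^1$. Hence $E_\varepsilon\to2|Q_2|\,e_\delta\mathbf 1_{O'}$ in $L^1$.

**Step 1: a bound on the mass.** We claim that $z\in\mathcal K$ and $f_\varepsilon(z)\le K$ imply
$$\int_{Q_2}f^{z,\varepsilon}\le C_K\big(1+\varepsilon^2E_\varepsilon(z)\big)^{p/2}. \tag{3.5}$$
Let $j^*$ be the largest integer with $\lambda^{j^*}\varepsilon\le r_0$. Put $M_j:=f_{\lambda^j\varepsilon}(z)$ for $0\le j\le j^*$, and $A:=(2\lambda^2)^{p/2}$. By (3.4), it suffices to bound $M_1$.

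Choose $j$ maximising $A^{-j}M_j$. If the maximum is at most $K$, then $M_1\le AK$. Otherwise $j\ne0$. Also $j\ne j^*$ for small $\varepsilon$, because $M_{j^*}$ is bounded uniformly in $z$ and $\varepsilon$. Thus
$$M_j\ge1,\qquad M_{j-1}\le M_j/A,\qquad M_{j+1}\le AM_j .$$

Consider the pair $(f^{z,\lambda^j\varepsilon},J^{z,\lambda^j\varepsilon})/M_j$. By (3.4), its mass in $Q_2$ is at most $CA$. Test its density against the fixed mean-zero kernel $\eta-\lambda^{4n+2}\eta\circ\Lambda_\lambda$. The result is $1-M_{j-1}/M_j\ge1/2$. By Lemma 2.1(1) and Proposition 2.3(2), there are constants $\delta_0,c>0$, depending only on $n$ and $\eta$, such that this pair has $\mathsf e_{\delta_0}\ge c$.

Dividing a pair by $M\ge1$ multiplies $e_{\delta_0}$ by at most $M^{-2\alpha}$. So, if $\delta\le\delta_0$,
$$c\le M_j^{-2\alpha}(2\lambda^2)^j\,\varepsilon^2E_\varepsilon=(A^{-j}M_j)^{-2\alpha}\varepsilon^2E_\varepsilon .$$
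Since $M_1/A\le A^{-j}M_j$, this proves (3.5), with a constant independent of $\delta\le\delta_0$.

**Step 2: the case $\varepsilon^2E_\varepsilon\le1$.** By (3.5), the mass of $f^{z,\varepsilon}$ is at most some $K'\ge K$ depending only on $K$. Fix $\delta:=\delta_0\wedge\delta_{K'}$. Proposition 2.3(3) gives $\omega^{z,\varepsilon}\le C_K\varepsilon\sqrt{E_\varepsilon}$, and (3.3) concludes.

**Step 3: the case $\varepsilon^2E_\varepsilon\ge1$.** We have $|\nabla\eta|\le C\eta^{5/6}$. By Hölder's inequality, (3.5), and $p\le6$,
$$\varepsilon|V_\varepsilon|\le Cf_\varepsilon^{5/6}\Big(\int_{Q_1}f^{z,\varepsilon}\Big)^{1/6}\le C_K\,\varepsilon\sqrt{E_\varepsilon}.$$
By Cauchy–Schwarz,
$$\varepsilon|W_\varepsilon|\le C\int\eta\,\big(f^{z,\varepsilon}+|J^{z,\varepsilon}|\big)\le CK+C\sqrt{(1+K)\,\varepsilon^2E_\varepsilon}\le C_K\,\varepsilon\sqrt{E_\varepsilon}.\qquad∎$$

### 3.3 Pointwise limits

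Since right translations are continuous in $L^1_{\rm loc}$, we can fix a sequence $\varepsilon\downarrow0$ such that, for a.e. $z$,
$$\int_{Q_2}|g(z\diamond\Lambda_\varepsilon a)-g(z)|\,da\to0 \tag{3.6}$$
for every $g$ in the countable family
$$f,\quad J,\quad e_\delta,\quad\nabla_vf^{[\delta,L]},\quad|\nabla_v(f\vee L)^\alpha|^2,\qquad 1/\delta,\ L\in\mathbb N .$$
We use the same sequence for all the pairs in Theorem 1.2.

**Lemma 3.2.** *At a.e. point where $f>0$, we have $V_\varepsilon\to(\nabla_vf,0)$ and $J_\varepsilon\to J$, and $W_\varepsilon$ stays bounded.*

*Proof.* Let $z$ satisfy (3.6) and $f(z)>0$. For small $\varepsilon$, the rescaled pair meets the assumptions of Proposition 2.3(3), with $K$ depending on $z$. Hence $\omega^{z,\varepsilon}=O(\varepsilon)$, and $W_\varepsilon(z)$ is bounded by (3.3).

Take $\delta\le\delta_K$ and $L\ge1$ with $\delta<f(z)<L$. We may assume that $\nabla_v(f\vee L)^\alpha$ vanishes at $z$. Since $3/5>1/2$, Proposition 2.3(1) gives $\operatorname{osc}(f^{z,\varepsilon}\vee L)=o(\varepsilon)$. By (2.4),
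$$\limsup_{\varepsilon\downarrow0}\varepsilon^{-1}\operatorname{osc}(f^{z,\varepsilon}\wedge\delta)\le C_z\delta,$$
with $C_z$ independent of $\delta$.

Let $\zeta$ be as in Lemma 2.1(1). Insert (2.5) into (2.1) and integrate the middle term by parts:
$$\frac1\varepsilon\int\zeta f^{z,\varepsilon}=-\int\nabla_vf^{[\delta,L]}(z\diamond\Lambda_\varepsilon a)\cdot\Psi-\int J(z\diamond\Lambda_\varepsilon a)\cdot\nabla_w\psi+O(\delta)+o(1).$$
We have $\int\nabla_w\psi=0$ and $\int\Psi=-\int w\zeta$. Letting $\varepsilon\downarrow0$ and then $\delta\downarrow0$, we obtain
$$\frac1\varepsilon\int\zeta f^{z,\varepsilon}\to\nabla_vf(z)\cdot\int w\,\zeta .$$
Apply this to the kernels in (3.2). ∎

*Proof of Theorem 1.2.* By (3.1) and the classical chain rule,
$$\mathsf Y\beta(\mathbf f_\varepsilon)+\sum_i\Big[\nabla_v\cdot\big(\partial_i\beta(\mathbf f_\varepsilon)J_{i,\varepsilon}\big)-\nabla_x\cdot\big(\partial_i\beta(\mathbf f_\varepsilon)R_{i,\varepsilon}\big)\Big]=\sum_{i,j}\partial_{ij}\beta(\mathbf f_\varepsilon)\,V_{i,\varepsilon}\cdot W_{j,\varepsilon}.$$
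In $L^1_{\rm loc}$ we have $f_{i,\varepsilon}\to f_i$, $J_{i,\varepsilon}\to J_i$, and $R_{i,\varepsilon}\to0$. So the left-hand side converges in distributions to the desired expression.

By Lemma 3.2, the $(i,j)$ term on the right converges a.e. to $\partial_{ij}\beta(\mathbf f)\nabla_vf_i\cdot J_j$. At points where $f_i$ or $f_j$ vanishes, this term is eventually zero. By Lemma 3.1 and the support condition on $\partial_{ij}\beta$, it is dominated on compact sets by a sequence converging in $L^1$. Vitali's theorem concludes. ∎

## 4 The chain rule and steepest descent

We identify traces in time in §4.1, prove Theorem 1.1(1) in §4.2, and prove Corollary 1.3 in §4.3.

Throughout, $m\ge m_*$, and all curves are Vlasov curves of finite dissipation. For *every* $t$, we write $f_t$ for the density of the absolutely continuous part of $\mu_t$. For a.e. $t$ there is no singular part, so $f$ and $J:=Ff$ solve (1.3). Since $\alpha\le m-\frac12$, the function $(f\vee\delta)^\alpha$ is a Lipschitz function of $f^{m-1/2}$. Hence $e_\delta\in L^1((0,T)\times\Gamma)$ for all $\delta>0$.

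### 4.1 Traces in time

**Lemma 4.1.** *For every $t_0\in[0,T)$ and every compact $\mathcal K\subset\Gamma$,*
$$\frac1{\varepsilon^2}\int_{t_0+3\varepsilon^2}^{t_0+4\varepsilon^2}\int_{\mathcal K}1\wedge|f_t-f_{t_0}|\ \longrightarrow\ 0 .$$
*The analogous statement holds from the left for $t_0\in(0,T]$.*

*Proof.* Let $\mathcal K'$ be a compact neighbourhood of $\mathcal K$. We average over
$$z\in(t_0+2\varepsilon^2,t_0+5\varepsilon^2)\times\mathcal K'.$$
The average of $\int_{Q_2}f^{z,\varepsilon}$ is bounded. The average of $\mathsf e_\delta$ for the rescaled pair is at most $C\int_{t_0}^{t_0+7\varepsilon^2}\!\int e_\delta$, which tends to $0$. Apply Chebyshev's inequality, Proposition 2.3(2), and Lemma 2.1(2). Letting $\varepsilon\downarrow0$, then $\delta\downarrow0$ and $K\to\infty$, we find that the average of
$$\int_{Q_1}1\wedge|f^{z,\varepsilon}(a)-f_\varepsilon(z)|\,da \tag{4.1}$$
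tends to $0$.

Next, let $\nu$ be the free transport of $\mu_{t_0}$, and let $\nu_\varepsilon$ be its regularisation. Test Vlasov's equation with the kernel defining $f_\varepsilon$, transported freely back to time $t_0$. The $v$-gradient of this kernel has $L^1$ norm at most $C/\varepsilon$. For the times under consideration, this gives
$$\|f_\varepsilon(t)-\nu_\varepsilon(t)\|_{L^1}\le\frac C\varepsilon\int_{t_0}^{t_0+6\varepsilon^2}\!\!\int|J|\le C\Big(\int_{t_0}^{t_0+6\varepsilon^2}\|F_r\|_{L^2(\mu_r)}^2\,dr\Big)^{1/2}\to0 .$$

Up to the shear $(x,v)\mapsto(x-(t-t_0)v,v)$, the function $\nu_\varepsilon(t)$ is the convolution of $\mu_{t_0}$ with a probability density whose support shrinks to $0$. The absolutely continuous part therefore converges in $L^1$ to $f_{t_0}$. The singular part tends to $0$ in measure, since up to a small mass it lives on a compact null set. Hence $f_\varepsilon(t)\to f_{t_0}$ in measure, uniformly for these times.

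We can thus replace $f_\varepsilon(z)$ by $f_{t_0}(x,v)$ in (4.1). To conclude, change variables to $z\diamond\Lambda_\varepsilon a$ and use the continuity of translations of $f_{t_0}$ in $L^1$. The argument from the left is identical. ∎

**Proposition 4.2.** *Consider $N$ curves, and let $\beta$ be as in Theorem 1.2, bounded, with $\beta(0)=0$. For all $0\le s\le t\le T$,*
$$\int\beta(\mathbf f_t)-\int\beta(\mathbf f_s)=\int_s^t\!\!\int\sum_{i,j}\partial_{ij}\beta(\mathbf f)\,\nabla_vf_i\cdot J_j. \tag{4.2}$$

*Proof.* The integrand on the right is integrable, and so are $|v|f_i$ and $J_i$. We may therefore test Theorem 1.2 with functions of time alone, after removing a cutoff in $(x,v)$. This gives (4.2) for a.e. $s$ and $t$. Lemma 4.1 extends it to all times, since the second moments control the tails. ∎

### 4.2 Proof of Theorem 1.1(1)

For $\xi>0$, set $\mathsf N_t(\xi):=\int f_t\wedge\xi$. Given $\vartheta\in C_c(0,\infty)$, apply (4.2) to $\beta(r)=\int(r\wedge\xi)\vartheta(\xi)\,d\xi$, for which $\beta''=-\vartheta$. We obtain
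$$\int\vartheta\,(\mathsf N_t-\mathsf N_s)\,d\xi=-\int_s^t\!\!\int\vartheta(f)\,\nabla_vf\cdot J. \tag{4.3}$$
The internal energy, including the convention on singular parts, can be written as
$$\mathcal U(\mu_t)=U'(1)+\int_1^\infty(1-\mathsf N_t)\,U''\,d\xi-\int_0^1\mathsf N_t\,U''\,d\xi. \tag{4.4}$$
Bounded second moments give $\mathsf N_t(\xi)\le C\xi^{1/(n+1)}$. Since $m\ge m_*>\frac n{n+1}$, the last integral in (4.4) is finite.

Take $0\le\vartheta_k\uparrow U''$ in (4.3). Monotone convergence applies to both integrals in (4.4). The right-hand side of (4.3) is dominated by
$$U''(f)\,|\nabla_vf|\,|J|=\frac{2m}{2m-1}\,|\nabla_vf^{m-1/2}|\,|F|\sqrt f\ \in L^1 .$$
Starting from $\mathcal U(\mu_0)<\infty$, we find that $\mathcal U(\mu_t)$ is finite for all $t$, and
$$\mathcal U(\mu_t)-\mathcal U(\mu_s)=\int_s^t\!\!\int(G-v)\cdot F\,d\mu_r\,dr .$$
Testing Vlasov's equation with truncations of $|v|^2/2$ shows that the kinetic energy changes by $\int_s^t\!\int v\cdot F\,d\mu_r\,dr$. This proves (1.2).

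Now choose the admissible field with $\|F_t\|_{L^2(\mu_t)}=|\mu_t'|$. By (1.2),
$$\mathcal J(\mu)=\frac12\int_0^T\|F_t+G_t\|^2_{L^2(\mu_t)}\,dt\ge0 .$$
If $\mathcal J(\mu)=0$, then $F=-G$, which is (1.1).

Conversely, suppose that the curve solves (1.1). Then $-G$ is admissible, so $|\mu_t'|^2\le\mathcal I(\mu_t)$. Identity (1.2) for this field gives $\mathcal F(\mu_T)-\mathcal F(\mu_0)=-\int_0^T\mathcal I(\mu_t)\,dt$. Hence $\mathcal J(\mu)\le0$. ∎

**Remark 4.3 (General internal energies).** The same proof applies to any $U$ with $U(0)=0$ such that $U''$ is continuous and positive on $(0,\infty)$, and
$$\int_0^1\xi^{\frac1{n+1}}U''(\xi)\,d\xi<\infty,\qquad\liminf_{s\to\infty}s^{1+\frac1{3n}}U''(s)>0 .$$
In that case $G=U''(f)\nabla_vf+v$, with the gradient defined through truncations, and singular mass is weighted by $U'(\infty)$. No displacement convexity is required.

### 4.3 Proof of Corollary 1.3

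Write $a_i:=mf_i^{m-1}$, so that $J_i=-a_i\nabla_vf_i-vf_i$ on $\{f_i>0\}$.

**Step 1: dissipation at extreme levels.** For a solution $f$ with coefficient $a=mf^{m-1}$, identity (4.3) and an integration by parts in $v$ give
$$\int_0^t\!\!\int\vartheta(f)\,a\,|\nabla_vf|^2=\int\vartheta(\xi)\Big[\mathsf N_t(\xi)-\mathsf N_0(\xi)+n\xi\int_0^t|\{f_r>\xi\}|\,dr\Big]d\xi. \tag{4.5}$$
The bracket has nonpositive upper limit both as $\xi\to0$ and as $\xi\to\infty$. At infinity, this uses $\mathsf N_t\le1$ and the absolute continuity of $\mu_0$.

**Step 2: contraction.** Let $h\in C_c^\infty(0,\infty)$ increase from $0$ to $1$, stay equal to $1$ on an interval, and decrease to $0$. Put $H(s):=\int_0^sh$, $h_i:=h(f_i)$, and $H_i:=H(f_i)$. The shape of $h$ ensures that
$$|H_1-H_2|\ge h_1h_2\,|f_1-f_2|. \tag{4.6}$$
Let $\sigma_\kappa$ be a smooth, even, convex approximation of $|\cdot|$, with $\sigma_\kappa(0)=0$, $|\sigma_\kappa'|\le1$, and $\sigma_\kappa''\le C\kappa^{-1}\mathbf 1_{[-\kappa,\kappa]}$. Apply (4.2) to $\beta(s_1,s_2)=\sigma_\kappa(H(s_1)-H(s_2))$.

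After an integration by parts, the friction terms contribute
$$n\int_0^t\!\!\int\big[\sigma_\kappa'\,(f_1h_1-f_2h_2)-\sigma_\kappa\big], \tag{4.7}$$
where $\sigma_\kappa$ and its derivatives are evaluated at $H_1-H_2$.

For the diffusion terms, set $X_i:=h_i\nabla_vf_i$. We have
$$-(X_1-X_2)\cdot(a_1X_1-a_2X_2)\le(\sqrt{a_1}-\sqrt{a_2})^2\,X_1\cdot X_2 .$$
So these terms contribute at most
$$\int_0^t\!\!\int\sigma_\kappa''\,h_1h_2(\sqrt{a_1}-\sqrt{a_2})^2|\nabla_vf_1||\nabla_vf_2|+\sum_i\int_0^t\!\!\int|h'(f_i)|\,a_i|\nabla_vf_i|^2. \tag{4.8}$$
On the support of $h$, the map $s\mapsto s^{(m-1)/2}$ is Lipschitz. By (4.6), the coefficient in the first integral is bounded by a multiple of the indicator of $\{0<h_1h_2|f_1-f_2|\le\kappa\}$. That integral therefore vanishes as $\kappa\downarrow0$.

Next, let $h\uparrow1$. The second term of (4.8) vanishes by (4.5), since $\int|h'|=2$ and $h'$ is supported ever closer to $0$ and $\infty$. The integrand of (4.7) is bounded by $2(f_1+f_2)$ and tends to $0$ in the iterated limit. We obtain
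$$\|f_{1,t}-f_{2,t}\|_{L^1}\le\|f_{1,0}-f_{2,0}\|_{L^1}.$$
This is the claim for a.e. $t$. Lower semicontinuity of the total variation extends it to all $t$.

**Step 3: the scheme.** Let $m\ge1$. By [5, Theorem 2 and §3], the interpolations are relatively compact in $L^1((0,T)\times\Gamma)$. Every limit solves (1.1) with datum $\mu_0$, has bounded second moments, and has finite dissipation. By Step 2, the limit is unique. By Theorem 1.1(1), it is the only Vlasov curve starting from $\mu_0$ with $\mathcal J=0$. ∎

## 5 The critical exponent

### 5.1 Failure below the threshold

*Proof of Theorem 1.1(2).* Since $m<m_*$, the number
$$k:=\frac2{6n(1-m)-2}$$
is positive. Write $s:=1-t$. We construct a random path as the sum of a centre and an internal oscillation.

**Step 1: the centres.** Let $(X,V)$ be a random variable with density $\hat f$. Round $X$ down to the grid $4^{-j}\mathbb Z^n$, and $V$ down to the grid $2^{-j}\mathbb Z^n$. Call the results $X_j$ and $V_j$. Take a smooth function $\theta$ equal to $1$ near $1/2$ and to $0$ near $1$. For $2^{-j-1}\le s\le2^{-j}$, set
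$$\gamma(t):=X_j-sV_j+\theta(2^js)\,\big[X_{j+1}-X_j-s(V_{j+1}-V_j)\big].$$
The bracket is $O(4^{-j})$ and its derivative is $O(2^{-j})$. Hence $\gamma$ is smooth on $[0,1)$, $|\ddot\gamma|\le C$, and $(\gamma,\dot\gamma)\to(X,V)$ as $t\uparrow1$. At time $t$, the pair $(\gamma,\dot\gamma)$ takes at most $N\le Cs^{-3n}$ values.

**Step 2: the packets.** Let $\zeta\in\mathbb C^n$ be independent of $(X,V)$. Give it a radial density $g$ such that both $g$ and $g^{m-1/2}$ belong to $C_c^\infty$. Set
$$\xi(t):=\operatorname{Re}\big(b(t)\,e^{is^{-k}}\zeta\big),\qquad b:=s^{2+2k},\qquad\sigma:=ks^{1+k}.$$
Then $|\ddot\xi|\le C$, and $(\xi,\dot\xi)\to0$ as $t\uparrow1$. By rotation invariance, $(\xi,\dot\xi)$ has density
$$g_t(x,v)=(b\sigma)^{-n}\,g\Big(\frac xb,\ \frac{v-\dot b\,x/b}\sigma\Big).$$
In particular,
$$\int g_t^m=C(b\sigma)^{n(1-m)},\qquad\int|\nabla_vg_t^{m-1/2}|^2=C(b\sigma)^{2n(1-m)}\sigma^{-2}.$$

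**Step 3: the curve.** Let $\mu_t$ be the law of $(\gamma+\xi,\dot\gamma+\dot\xi)$. It is a Vlasov curve with uniformly bounded support, and it ends at $\hat f$. Its force is the conditional expectation of $\ddot\gamma+\ddot\xi$ given the state, so it is bounded. For $t<1$, its density is smooth and has the form
$$f_t=\sum_{i\le N}f^{(i)},\qquad f^{(i)}=\pi_i\,g_t(\cdot-z_i),\qquad\sum_i\pi_i=1 .$$

The function $f_t^{m-1/2}$ is the $\ell^q$ norm of the family $\big((f^{(i)})^{m-1/2}\big)_i$, with $q=1/(m-\frac12)>2$. Therefore
$$|\nabla_vf_t^{m-1/2}|^2\le\sum_i|\nabla_v(f^{(i)})^{m-1/2}|^2 .$$
By concavity, $\sum_i\pi_i^r\le N^{1-r}$ for $0<r<1$. Also $N(b\sigma)^n\le Cs^{3nk}$. It follows that
$$\int f_t^m\le Cs^{3nk(1-m)}\to0,\qquad\int|\nabla_vf_t^{m-1/2}|^2\le Cs^{6nk(1-m)-2-2k}=C .$$

Thus $\mathcal I(\mu_t)$ is bounded and $\mathcal U(\mu_t)\to0$, whereas $\mathcal U(\mu_1)=-\frac1{1-m}\int\hat f^{\,m}$. The kinetic energy is continuous, so $\mathcal F$ has the stated jump. The integral term of $\mathcal J$ on $[1-\tau,1]$ is $O(\tau)$. Hence $\mathcal J<0$ there for small $\tau$.

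Finally, the inequality $1\le\|f_t\|_\infty^{1-m}\int f_t^m$ shows that $\|f_t\|_\infty\to\infty$ as $t\uparrow1$. For a smooth, compactly supported solution of (1.1), the maximum principle makes $e^{-nt}\|f_t\|_\infty$ nonincreasing. So the curve does not solve (1.1) on any interval $[1-\tau,1]$. ∎

**Remark 5.1 (Sharpness of Theorem 1.2).** Given $\alpha'\in(0,\alpha)$, take $m=\alpha'+\frac12$ and $\hat f^{\,m-1/2}\in C_c^\infty$. Continue the curve past $t=1$ by free transport. It satisfies the hypotheses of Theorem 1.2 with $\alpha'$ in place of $\alpha$. Yet $\int\beta(f_t)$ jumps at $t=1$ whenever $\beta(r)=\int(r\wedge\xi)\vartheta(\xi)\,d\xi$ with $0\le\vartheta\in C_c(0,\infty)$ and $\vartheta\ne0$. So the conclusion of that theorem fails.

### 5.2 The sharp inequality

*Proof of Theorem 1.4.* For each $x$, set
$$\rho:=\int f\,dv,\qquad P:=\int v\otimes v\,f\,dv,\qquad I:=\int|\nabla_vf^\alpha|^2\,dv .$$

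**Step 1: the velocity variable.** Consider the profiles $a(b+|v|^2)^{-3n}$, with $a,b>0$. Among functions $u\ge0$ with given $\rho$ and $I$, they minimise $\int u^{m_*}$. This is the sharp Gagliardo–Nirenberg inequality for $u^\alpha$, proved in [10] for $n\ge2$ and in [23] for $n=1$.

Among functions with given $\rho$ and $\det P$, the same profiles maximise $\int u^{m_*}$. To see this, make $P$ scalar by a volume-preserving linear map, and apply Hölder's inequality with the weight $b+|v|^2$.

Combining the two facts and using homogeneity, we find $c_n>0$ such that
$$(\det P)^{1/n}I^{3/2}\ge c_n\,\rho^{5/2-1/n}, \tag{5.1}$$
with equality for these profiles.

**Step 2: the position variable.** Let $\varrho$ be a compactly supported probability density. Let $\nabla\varphi$ be the Brenier map from $\rho$ to $\varrho$, with $\varphi$ convex and globally Lipschitz. Its Alexandrov Hessian satisfies $\det D^2\varphi=\rho/\varrho(\nabla\varphi)$ $\rho$-a.e. [17].

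The equation gives $\operatorname{Div}P=\int Ff\,dv$. Test this identity with a mollification of $\nabla\varphi$. Fatou's lemma and Cauchy–Schwarz give
$$\int P:D^2\varphi\le\|F\|_{L^2(f)}\Big(\int|y|^2\varrho\Big)^{1/2}.$$
By the arithmetic–geometric mean inequality and (5.1), on $\{\rho>0\}$ we have
$$P:D^2\varphi\ge nc_n\,\rho^{5/2}I^{-3/2}\varrho(\nabla\varphi)^{-1/n}.$$
By Hölder's inequality,
$$\int\varrho^{1-\frac2{5n}}=\int\rho\,\varrho(\nabla\varphi)^{-\frac2{5n}}\le\Big(\int\rho^{5/2}I^{-3/2}\varrho(\nabla\varphi)^{-1/n}\Big)^{2/5}\Big(\int I\Big)^{3/5}.$$
Altogether,
$$\|F\|_{L^2(f)}\,\|\nabla_vf^\alpha\|_{L^2}^3\ge nc_n\Big(\int\varrho^{1-\frac2{5n}}\Big)^{5/2}\Big(\int|y|^2\varrho\Big)^{-1/2}. \tag{5.2}$$
By truncation, (5.2) also holds for the spatial marginal $\varrho=\rho_\star\propto(1+|x|^2)^{-5n/2}$ of $f_\star$.

**Step 3: equality.** Take $f=f_\star$, $F=-x$, and $\varphi=|x|^2/2$. Each $f_\star(x,\cdot)$ is an optimal profile in (5.1), the matrix $P$ is scalar, and
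$$I\propto(1+|x|^2)^{1-5n/2}\propto\rho_\star^{1-\frac2{5n}} .$$
Every inequality in Step 2 is then an equality. This identifies the right-hand side of (5.2). ∎
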